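\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\bK}{\breve{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Vs}{V_b^{\mathrm{symp}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[The comparison theorem for $\GSp$]{A short proof of the comparison between semi-infinite and affine Deligne--Lusztig varieties for $\GSp$}
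\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takamatsu's comparison theorem for $\GSp_{2n}$ and its inner form, which identifies a semi-infinite Deligne--Lusztig variety, as a set with group action, with an inverse limit of affine Deligne--Lusztig varieties. The original proof brings symplectic matrices to a normal form by elementary transformations. We show instead that it is enough to find a suitable first column. In the semi-infinite case every first column is suitable, and in the affine case one is obtained as the fixed point of a contraction in $n-1$ variables.
\end{abstract}

\maketitle

\section{Introduction}

The varieties of Deligne and Lusztig \cite{DL76} have two analogues over a non-archimedean local field $K$. Both are defined by prescribing the relative position of a point and its Frobenius translate. Measuring this position with a Borel subgroup gives the semi-infinite Deligne--Lusztig varieties, which Lusztig \cite{Lus79} proposed as a source of supercuspidal representations. Measuring it with an Iwahori subgroup, or with one of its congruence subgroups, gives the affine Deligne--Lusztig varieties (\cite{Rap05}, \cite{CI21}).

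For the inner forms of $\GL_n$ and a Coxeter element, Chan and Ivanov \cite{CI21} parametrized both kinds of varieties by cyclic vectors of an isocrystal. They deduced that the semi-infinite variety is an inverse limit of affine ones. Takamatsu \cite{Tak} proved the corresponding theorem for $\GSp_{2n}$. The purpose of this paper is to give a simpler proof of his theorem.

Let $\bK$ be the completed maximal unramified extension of $K$, with Frobenius $\sigma$. Let $b\in\GSp_{2n}(\bK)$ be basic with similitude factor $-\varpi^k$, where $\varpi$ is a uniformizer of $K$ and $k\in\{0,1\}$. The operator $F=b\sigma$ acts on the symplectic space $V=\bK^{2n}$, and the parameter set of \cite{Tak} is
\[
\Vs=\{v\in V\mid \langle v,F^iv\rangle=0\ \ (1\le i\le n-1),\quad \alpha_v:=\langle v,F^nv\rangle\ne0\}.
\]
Each $v\in\Vs$ is the first column of explicit matrices $g_{b,r}(v)\in\GSp_{2n}(\bK)$, $r\ge0$. These matrices and the remaining notation are defined in Section \ref{sec:statement}.

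\begin{theorem}[Takamatsu; see Theorems \ref{thm:comparison} and \ref{thm:limit} for the full statements]
\label{thm:intro}
The map $g_{b,0}$ induces bijections
\[
\{v\in\Vs\mid\alpha_v\in K^\times\}\simeq X_w^{(U)}(b),\qquad \Vs/\bK^\times\simeq X_w^{(B)}(b).
\]
For $r+k\ge m+1$, the map $g_{b,r}$ induces surjections
\[
\{v\in\Vs\mid\sigma(\alpha_v)/\alpha_v\in1+\p^{m+1}\}\to\dot X^m_{w_r}(b),\qquad \Vs\to X^m_{w_r}(b).
\]
These maps are $J_b(K)$-equivariant, and they give a bijection
\[
X_w^{(U)}(b)\simeq\varprojlim_{r>m}\dot X^m_{w_r}(b).
\]
\end{theorem}

The difficulty lies in surjectivity. Given a point represented by $g$, the proof in \cite[Subsections 3.1 and 3.2]{Tak} $\sigma$-conjugates the inverse of $g^{-1}b\sigma(g)$ into a normal form, one entry at a time. It uses different elimination procedures in the two cases, and an infinite product of elementary matrices in the affine case. At each step one has to check that the entries already treated are not disturbed.

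We perform no elimination. The proof has two steps.
\begin{enumerate}
\item If a vector $v\in\Vs$ is close enough to the first column of $g$, then $g_{b,r}(v)$ represents the same point as $g$ (Proposition \ref{prop:column}). One argument covers all four varieties. It also computes the fibers of $g_{b,r}$, which is what the passage to the limit requires.
\item Such a vector exists. In the semi-infinite case it is the first column itself. In the affine case we correct $n-1$ coordinates of that column by the contraction principle.
\end{enumerate}
For $\GSp_4$, for example, the second step amounts to solving a single equation
\[
a+u\sigma(y)+y\bigl(c+d\sigma(y)\bigr)=0\qquad(a\in\p^m,\ u\in\co^\times,\ c,d\in\p)
\]
for $y\in\p^m$, where $\co$ is the valuation ring of $\bK$ and $\p$ is its maximal ideal.

Several ingredients come from earlier work. The parametrization by vectors is the idea of Chan and Ivanov. The set $\Vs$, the matrices $g_{b,r}(v)$, and the statements of Lemmas \ref{lem:symplectic} and \ref{lem:position} are Takamatsu's. He also passes from the first column to the others by applying $F$ and $F^{-1}$, when he compares two points that are already in the image of $g_{b,r}$ \cite[Proposition 3.3.1]{Tak}. Our observation is that this needs only the double coset condition, so that it can be used to prove surjectivity. The second step is related to Oort's construction of a symplectic normal form for Dieudonn\'e modules of $a$-number one \cite[Lemma 2.3]{Oor00}, where a generator is made orthogonal to its first Frobenius translates by successive approximation. Oort improves a whole basis at each stage, whereas we improve one vector.

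There are also general results on Coxeter elements. Twisted versions of Steinberg's cross-section (\cite{HL12}, \cite[Section 5]{Iva}, \cite{Nie}) give normal forms for the double cosets of the semi-infinite case. At Iwahori level, the geometry of affine Deligne--Lusztig varieties with finite Coxeter part is described in \cite{HNY24}. We use none of these results, and no result of \cite{CI21} or \cite{Tak}. Our only inputs are the contraction principle and the Dieudonn\'e--Manin theorem. The applications of the comparison theorem in \cite[Section 4]{Tak}, to connected components and to the varieties $X_h$, are not treated here.

Section \ref{sec:statement} contains the definitions, the basic properties of $g_{b,r}$, and the statement of the comparison theorem. Section \ref{sec:proof} contains its proof and the passage to infinite level.

\section{Formulation of the comparison theorem}
\label{sec:statement}

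\subsection{Notation}
The field $K$ may have any characteristic. We keep the symbols $\bK,\sigma,\varpi,\co,\p$ of the introduction, and normalize the valuation by $\ord\varpi=1$. Let $n\ge1$ and $\epsilon=(-1)^{n+1}$. We give $V=\bK^{2n}$, with standard basis $e_1,\dots,e_{2n}$, the symplectic form
\[
\langle x,y\rangle=\sum_{i=1}^{2n}(-1)^{i-1}x_iy_{2n+1-i}.
\]
This is ${}^ty\,\Omega x$ for the matrix $\Omega$ of \cite{Tak}. Let $G=\GSp_{2n}(\bK)$ be its group of similitudes, with similitude character $\lambda$.

Fix $k\in\{0,1\}$ and a basic element $b\in G$ with $\lambda(b)=-\varpi^k$. Put $F=b\sigma$ and $V_k=\varpi^kF^{-1}$. Then
\begin{equation}
\label{eq:adjoint}
\langle Fx,Fy\rangle=-\varpi^k\sigma\langle x,y\rangle,\qquad
\langle x,V_ky\rangle=-\sigma^{-1}\langle Fx,y\rangle.
\end{equation}
The group $J_b(K)$ consists of the elements of $G$ that commute with $F$. Their similitude factors are fixed by $\sigma$, and so lie in $K^\times$.

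Since $b$ is basic, the isocrystal $(V,F)$ has a single slope, namely $\ord(\det b)/2n=k/2$. We use the Dieudonn\'e--Manin theorem in the following form: over the completed maximal unramified extension of a local field, an isocrystal whose only slope is $0$ has a basis of Frobenius-fixed vectors. See \cite[Section 3]{Kot85}, and \cite[Appendix B]{Lau96} for equal characteristic.

\subsection{Semi-infinite and affine Deligne--Lusztig varieties}
Let $r,m\ge0$ be integers. Define $w_r\in G$ by
\begin{align*}
w_re_i&=\varpi^{-r}e_{i+1}\quad(1\le i<n), & w_re_n&=\varpi^{-r}e_{2n},\\
w_re_{n+j}&=\varpi^{r+k}e_{n+j-1}\quad(1<j\le n), & w_re_{n+1}&=\epsilon\varpi^{r+k}e_1,
\end{align*}
and put $w=w_0$. We have $\lambda(w_r)=-\varpi^k=\lambda(b)$ and $w_r=d_r^{-1}wd_r$, where
\[
d_r=\diag(1,\varpi^r,\dots,\varpi^{(n-1)r}\mid\varpi^r,\varpi^{2r},\dots,\varpi^{nr})\in G.
\]
Here and below, a bar separates the first $n$ entries from the last $n$.

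For each row of the following table, let $H$ be the group of matrices in $G$ whose entries lie in $D$ on the diagonal, in $\fa$ above it, and in $\fb$ below it. Put
\[
X_H=\{gH\in G/H\mid g^{-1}b\sigma(g)\in Hw_rH\}.
\]
The first two rows form the \emph{semi-infinite case}, in which we always take $r=0$. The last two form the \emph{affine case}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
H&D&\fa&\fb&X_H\\ \hline
U&\{1\}&\bK&0&X_w^{(U)}(b)\\
B&\bK^\times&\bK&0&X_w^{(B)}(b)\\ \hline
\dot I^m&1+\p^{m+1}&\p^{m+1}&\p^m&\dot X^m_{w_r}(b)\\
I^m&\co^\times&\p^{m+1}&\p^m&X^m_{w_r}(b)
\end{array}
\]
Thus we identify affine Deligne--Lusztig varieties with their sets of points over $\co/\p$. The group $J_b(K)$ acts on each $X_H$ by left multiplication.

\subsection{The map $g_{b,r}$ and the comparison theorem}
For $v\in\Vs$, write $\delta_v=\sigma(\alpha_v)/\alpha_v$. By \eqref{eq:adjoint},
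\begin{equation}
\label{eq:orth}
\langle F^iv,F^jv\rangle=0\qquad(i,j\in\mathbb Z,\ |i-j|<n).
\end{equation}

\begin{definition}[{\cite[Definition 2.3.2]{Tak}}]
For $v\in\Vs$, put $G_0=\epsilon v$ and
\begin{equation}
\label{eq:recursion}
G_j=\sigma^{-1}(\delta_v)\left(V_kG_{j-1}-\frac{\langle V_kG_{j-1},F^nv\rangle}{\langle v,F^nv\rangle}\,v\right)\qquad(1\le j\le n-1).
\end{equation}
Listing a matrix by its columns, we set
\[
g_{b,0}(v)=(v,Fv,\dots,F^{n-1}v\mid G_1,\dots,G_{n-1},F^nv),\qquad g_{b,r}(v)=g_{b,0}(v)d_r.
\]
\end{definition}

An element $\gamma\in J_b(K)$ preserves $\Vs$ and multiplies all pairings by $\lambda(\gamma)\in K^\times$. Hence
\begin{equation}
\label{eq:equivariance}
\delta_{\gamma v}=\delta_v,\qquad g_{b,r}(\gamma v)=\gamma g_{b,r}(v).
\end{equation}

\begin{lemma}
\label{lem:symplectic}
For $v\in\Vs$, the matrix $g_{b,0}(v)$ lies in $G$ and has similitude factor $\alpha_v$.
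\end{lemma}

\begin{proof}
By \eqref{eq:recursion},
\begin{equation}
\label{eq:span}
G_j\in\Span(v,F^{-1}v,\dots,F^{-j}v).
\end{equation}
So the $G_j$ are mutually orthogonal, by \eqref{eq:orth}. We claim that, for $0\le i\le n$ and $0\le j<n$, the pairing $\langle F^iv,G_j\rangle$ is $(-1)^i\alpha_v$ if $i+j=n$, and is zero otherwise. This holds for $j=0$. For $j\ge1$, the case $i=n$ is immediate from \eqref{eq:recursion}. The case $i<n$ follows by induction on $j$, since \eqref{eq:adjoint} and \eqref{eq:orth} give
\[
\langle F^iv,G_j\rangle=-\sigma^{-1}\bigl(\delta_v\langle F^{i+1}v,G_{j-1}\rangle\bigr).
\]
Together with \eqref{eq:orth}, this shows that the Gram matrix of the columns of $g_{b,0}(v)$ is $\alpha_v$ times that of the standard basis.
\end{proof}

The next lemma is a standard fact about Newton polygons (cf.\ \cite[Lemma 5.2.4]{Ked05}). We include a proof by factorization, in the manner of the theory of additive polynomials.

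\begin{lemma}
\label{lem:slope}
If $u,Fu,\dots,F^{2n-1}u$ is a basis of $V$ and $F^{2n}u=\sum_{l=1}^{2n}c_lF^{2n-l}u$, then every $c_l$ lies in $\p^k$.
\end{lemma}

\begin{proof}
Extend scalars to $\bK(\rho)$, where $\rho^2=\varpi$ and $\sigma(\rho)=\rho$. The operator $\phi=\rho^{-k}F$ has slope $0$, so there is a basis of $\phi$-fixed vectors. If a vector has a coordinate $a\ne0$ in this basis, then $\phi-\sigma(a)/a$ kills that coordinate and keeps the zero coordinates zero. Hence $u$ is killed by a product of $2n$ operators $\phi-\eta$, where each $\eta$ is a unit. Expanding the product gives $\phi^{2n}u=\sum_la_l\phi^{2n-l}u$ with $\ord a_l\ge0$. Thus $c_l=\rho^{kl}a_l$, which is integral, and has positive valuation if $k=1$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.3.4]{Tak}}]
\label{lem:position}
For $v\in\Vs$ and $r\ge0$, we have
\[
g_{b,r}(v)^{-1}b\sigma(g_{b,r}(v))=w_r\begin{pmatrix}1_n&S_r\\0&\delta_v1_n\end{pmatrix}
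\quad\text{with }S_r\in M_n(\p^{r+k}).
\]
\end{lemma}

\begin{proof}
Put $g=g_{b,0}(v)$, and define $A\in G$ by $b\sigma(g)=gwA$. Then $\lambda(A)=\delta_v$, and
\begin{align*}
b\sigma(g)&=(Fv,\dots,F^nv\mid FG_1,\dots,FG_{n-1},F^{n+1}v),\\
gw&=(Fv,\dots,F^nv\mid\varpi^kG_0,\dots,\varpi^kG_{n-1}).
\end{align*}
So $A$ is a similitude fixing $e_1,\dots,e_n$. It therefore has the stated block form, with an upper right block $(s_{ij})$ that satisfies $s_{ij}=\pm s_{n+1-j,\,n+1-i}$.

Let $L$ be the span of the last $n$ columns of $gw$. By \eqref{eq:span} and a dimension count, $L$ has the basis $F^{1-n}v,\dots,F^{-1}v,v$. Hence $F^{1-n}v,\dots,F^nv$ is a basis of $V$. Column $n+j$ of $b\sigma(g)$ is congruent to $\sum_{i=1}^ns_{ij}F^iv$ modulo $L$. For $j<n$ we have $FG_j\in\bK Fv+L$, so $s_{ij}=0$ unless $i=1$. For $j=n$, Lemma \ref{lem:slope} with $u=F^{1-n}v$ gives $s_{in}\in\p^k$. By the symmetry above, $s_{1j}\in\p^k$ as well.

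For general $r$, the matrix $A$ is replaced by $d_r^{-1}Ad_r$. This multiplies $s_{ij}$ by $\varpi^{(j-i+1)r}$, and $j-i+1\ge1$ whenever $i=1$ or $j=n$.
\end{proof}

As in \cite{Tak}, write $v\sim_{b,m,r}v'$ if $g_{b,r}(v)I^m=g_{b,r}(v')I^m$, and define $\dot\sim_{b,m,r}$ in the same way with $\dot I^m$.

\begin{theorem}[{\cite[Theorem 2.3.6]{Tak}}]
\label{thm:comparison}
Let $r+k\ge m+1$. In the following diagrams, whose vertical arrows are the natural maps, the horizontal arrows are well defined and bijective. Both diagrams are commutative and $J_b(K)$-equivariant.
\[
\xymatrix@C=3.5em{
\{v\in\Vs\mid\alpha_v\in K^\times\}\ar[r]^-{g_{b,0}}\ar[d]&X_w^{(U)}(b)\ar[d]\\
\Vs/\bK^\times\ar[r]^-{g_{b,0}}&X_w^{(B)}(b)
}
\]
\[
\xymatrix@C=3.5em{
\{v\in\Vs\mid\delta_v\in1+\p^{m+1}\}/\dot\sim_{b,m,r}\ar[r]^-{g_{b,r}}\ar[d]&\dot X^m_{w_r}(b)\ar[d]\\
\Vs/\sim_{b,m,r}\ar[r]^-{g_{b,r}}&X^m_{w_r}(b)
}
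\]
\end{theorem}

\section{Proof of the comparison theorem}
\label{sec:proof}

\subsection{Reduction to the first column}
Let $H$ be any of the four groups, and assume $r+k\ge m+1$ in the affine case. By Lemma \ref{lem:position} and \eqref{eq:equivariance}, we have a $J_b(K)$-equivariant map
\[
f_H\colon\{v\in\Vs\mid\delta_v\in D\}\longrightarrow X_H,\qquad v\longmapsto g_{b,r}(v)H.
\]
The condition $\delta_v\in D$ is automatic for $B$ and $I^m$, and it means $\alpha_v\in K^\times$ for $U$. The maps $f_H$ are visibly compatible with the inclusions $U\subset B$ and $\dot I^m\subset I^m$. So Theorem \ref{thm:comparison} is a statement about their fibers.

For $1\le i\le2n$, put
\[
C_i=\{x\in V\mid x_j\in\fa\ \ (j<i),\quad x_i\in D,\quad x_j\in\fb\ \ (j>i)\}.
\]
The matrices whose $i$-th column lies in $C_i$ for every $i$ form a subgroup of $\GL_{2n}(\bK)$, whose intersection with $G$ is $H$. In particular, $C_i$ is stable under $H$. It is also stable under $\sigma^{\pm1}$ and under scalars in $D$. Moreover,
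\begin{equation}
\label{eq:C}
\langle C_1,C_{2n}\rangle\subset D,\qquad
\langle C_i,C_{2n}\rangle\subset\fa\ \text{ and }\ C_i+\fa C_1\subset C_i\quad(i>1).
\end{equation}
In the semi-infinite case this holds because $C_1=De_1$ and $\fa=\bK$. In the affine case it holds because $D$ and $C_i$ are defined by conditions modulo $\p^{m+1}$, and $\langle x,y\rangle\equiv x_1y_{2n}\pmod{\p^{m+1}}$ for $x\in\co^{2n}$ and $y\in C_{2n}$.

Now fix $g\in G$ with $gH\in X_H$, and define semilinear operators on $V$ by
\[
\Phi=g^{-1}\circ\varpi^rF\circ g,\qquad\Psi=g^{-1}\circ\varpi^rV_k\circ g.
\]

\begin{lemma}
\label{lem:shift}
The operators $\Phi$ and $\Psi$ restrict to maps
\[
C_1\xrightarrow{\Phi}C_2\xrightarrow{\Phi}\cdots\xrightarrow{\Phi}C_n\xrightarrow{\Phi}C_{2n},
\qquad
\epsilon C_1\xrightarrow{\Psi}C_{n+1}\xrightarrow{\Psi}C_{n+2}\xrightarrow{\Psi}\cdots\xrightarrow{\Psi}C_{2n}.
\]
\end{lemma}

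\begin{proof}
Write $g^{-1}b\sigma(g)=h_1w_rh_2$ with $h_1,h_2\in H$, and put $N=\varpi^rw_r$ and $N'=\varpi^{r+k}w_r^{-1}$. Then $\Phi=h_1Nh_2\sigma$ and $\Psi=\sigma^{-1}h_2^{-1}N'h_1^{-1}$. It is therefore enough to prove the lemma for $N$ and $N'$. With $\theta=\varpi^{2r+k}$, we have
\begin{equation}
\label{eq:N}
\begin{aligned}
Nx&={}^t(\epsilon\theta x_{n+1},x_1,\dots,x_{n-1}\mid\theta x_{n+2},\dots,\theta x_{2n},x_n),\\
N'x&={}^t(\theta x_2,\dots,\theta x_n,\theta x_{2n}\mid\epsilon x_1,x_{n+1},\dots,x_{2n-1}).
\end{aligned}
\end{equation}
The coordinates without the factor $\theta$ keep their relative order. For an arrow starting at $\pm C_i$, the coordinate $x_i$ is one of them, and it arrives in the required position with the required sign. So only the coordinates with the factor $\theta$ need attention.

In the affine case they lie in $\theta\p^m\subset\p^{m+1}=\fa\cap\fb$. In the semi-infinite case, those of $Nx$ vanish, and those of $N'x$ occupy the first $n$ positions, where no condition is imposed.
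\end{proof}

\begin{proposition}
\label{prop:column}
The fiber of $f_H$ over $gH$ is $\Vs\cap gC_1$.
\end{proposition}

\begin{proof}
If $g_{b,r}(v)\in gH$, then its first column $v$ lies in $gC_1$. Conversely, let $v=gx\in\Vs$ with $x\in C_1$. By Lemma \ref{lem:shift}, $\Phi^nx\in C_{2n}$.

We first show that $\delta_v\in D$. By \eqref{eq:C}, $\lambda(h)=\langle he_1,he_{2n}\rangle\in D$ for $h\in H$. Applying $\lambda$ to $g^{-1}b\sigma(g)\in Hw_rH$ therefore gives $\sigma(\lambda(g))/\lambda(g)\in D$. Since
\[
\varpi^{nr}\alpha_v=\lambda(g)\langle x,\Phi^nx\rangle\in\lambda(g)D,
\]
we get $\delta_v\in D$.

Next, put $y_j=\varpi^{jr}g^{-1}G_j$, so that
\[
g^{-1}g_{b,r}(v)=(x,\Phi x,\dots,\Phi^{n-1}x\mid y_1,\dots,y_{n-1},\Phi^nx).
\]
This matrix lies in $G$, and we must show that its $i$-th column lies in $C_i$. For $i\le n$ and $i=2n$, this is Lemma \ref{lem:shift}. For the other columns, we have $y_0=\epsilon x\in\epsilon C_1$, and \eqref{eq:recursion} reads
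\[
y_j=\sigma^{-1}(\delta_v)\left(\Psi y_{j-1}-\frac{\langle\Psi y_{j-1},\Phi^nx\rangle}{\langle x,\Phi^nx\rangle}\,x\right).
\]
By induction on $j$ and Lemma \ref{lem:shift}, $\Psi y_{j-1}\in C_{n+j}$. By \eqref{eq:C}, the fraction lies in $\fa$, and hence $y_j\in C_{n+j}$.
\end{proof}

For every $x\in C_1$, the pairing $\langle x,\Phi^nx\rangle$ lies in $D$ and so is nonzero. The fiber over $gH$ therefore consists of the vectors $gx$ such that
\begin{equation}
\label{eq:goal}
x\in C_1,\qquad\langle x,\Phi^ix\rangle=0\quad(1\le i\le n-1).
\end{equation}

\subsection{The semi-infinite case}
Here every $x\in C_1=De_1$ satisfies \eqref{eq:goal}, because the last coordinate of $\Phi^ix\in C_{i+1}$ is zero for $1\le i\le n-1$. So the fiber of $f_U$ over $gU$ is $\{ge_1\}$, and the fiber of $f_B$ over $gB$ is $\bK^\times ge_1$. This proves the assertions about the first diagram of Theorem \ref{thm:comparison}.

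\subsection{The affine case}
\label{sub:affine}
The horizontal arrows of the second diagram are injective by the definition of the two equivalence relations. It remains to find one solution of \eqref{eq:goal}. We look for it in the form
\[
x=e_1+y,\qquad y\in\p^mM,\qquad M=\co e_2\oplus\dots\oplus\co e_n.
\]
Every such $x$ lies in $C_1$. If $n=1$, there is nothing to solve.

After changing $g$ within $gH$, we may assume that $g^{-1}b\sigma(g)\in w_rH$. Then $\Phi=Nh\sigma$ with $h\in H$. As $\theta\in\p$, the first formula of \eqref{eq:N} gives
\begin{equation}
\label{eq:small}
\Phi(\co^{2n})\subset\co^{2n},\qquad\Phi(C_{2n})\subset\p\co^{2n},\qquad\langle M,\Phi(\co^{2n})\rangle\subset\p.
\end{equation}
Define maps $\ell\colon\co^{2n}\to\co^{n-1}$ and $Q\colon M\to\co^{n-1}$ by their components
\[
\ell_i(z)=\sigma^{-i}\langle e_1,\Phi^iz\rangle,\qquad
Q_i(y)=\sigma^{-i}\langle y,\Phi^i(e_1+y)\rangle\qquad(1\le i\le n-1).
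\]
The map $\ell$ is $\co$-linear, and the equations \eqref{eq:goal} become
\begin{equation}
\label{eq:fixed}
\ell(e_1)+\ell(y)+Q(y)=0.
\end{equation}

The pairing $\langle e_1,\Phi^ie_j\rangle$ is the last coordinate of $\Phi^ie_j$. For $1\le j\le n$, Lemma \ref{lem:shift} and \eqref{eq:small} give
\[
\ell_i(e_j)\in
\begin{cases}
\p^m&\text{if }i+j\le n,\text{ since }\Phi^ie_j\in C_{i+j},\\
\co^\times&\text{if }i+j=n+1,\text{ since }\Phi^ie_j\in C_{2n},\\
\p&\text{if }i+j>n+1,\text{ since }\Phi^ie_j\in\p\co^{2n}.
\end{cases}
\]
Hence $\ell(e_1)\in\p^m\co^{n-1}$. Moreover, the matrix of $\ell|_M$ in the basis $e_n,\dots,e_2$ is triangular modulo $\p$, with units on the diagonal. So $\ell|_M\colon M\to\co^{n-1}$ is an isomorphism.

On the other hand, $Q(0)=0$. If $y,y'\in M$ and $y-y'\in\p^sM$, then \eqref{eq:small} gives
\[
\sigma^i\bigl(Q_i(y)-Q_i(y')\bigr)=\langle y-y',\Phi^i(e_1+y)\rangle+\langle y',\Phi^i(y-y')\rangle\in\p^{s+1}.
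\]
It follows that
\[
y\longmapsto-(\ell|_M)^{-1}\bigl(\ell(e_1)+Q(y)\bigr)
\]
is a contraction of the complete metric space $\p^mM$ into itself. Its fixed point solves \eqref{eq:fixed}. Theorem \ref{thm:comparison} is proved.\qed

\subsection{The equivalence relations and the infinite level}
For $v\in\Vs$, define the lattice
\[
\Lambda_{m,r}(v)=g_{b,r}(v)\bigl(\p^{m+1}e_1\oplus\p^me_2\oplus\dots\oplus\p^me_{2n}\bigr).
\]

\begin{proposition}[{\cite[Proposition 3.3.1]{Tak}}]
\label{prop:relation}
Let $r+k\ge m+1$ and $v,v'\in\Vs$.
\begin{enumerate}
\item We have $v'\sim_{b,m,r}v$ if and only if $v'\in g_{b,r}(v)\,{}^t(\co^\times,\p^m,\dots,\p^m)$.
\item If $\delta_v,\delta_{v'}\in1+\p^{m+1}$, then $v'\mathrel{\dot\sim_{b,m,r}}v$ if and only if $v'-v\in\Lambda_{m,r}(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:column} with $g=g_{b,r}(v)$.
\end{proof}

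Order the pairs $(m,r)$ with $r>m\ge0$ componentwise. Since $g_{b,r}(v)=g_{b,0}(v)d_r$, the lattice $\Lambda_{m,r}(v)$ shrinks as $(m,r)$ grows. By Theorem \ref{thm:comparison} and Proposition \ref{prop:relation}, we obtain well-defined transition maps
\[
\dot X^{m'}_{w_{r'}}(b)\longrightarrow\dot X^m_{w_r}(b),\qquad g_{b,r'}(v)\dot I^{m'}\longmapsto g_{b,r}(v)\dot I^m
\]
for $(m',r')\ge(m,r)$. This is the inverse system of \cite{Tak}.

\begin{theorem}[{\cite[Remark 3.3.2]{Tak}}]
\label{thm:limit}
The map
\[
X_w^{(U)}(b)\longrightarrow\varprojlim_{r>m}\dot X^m_{w_r}(b),\qquad g_{b,0}(v)U\longmapsto\bigl(g_{b,r}(v)\dot I^m\bigr)_{m,r},
\]
where $v\in\Vs$ and $\alpha_v\in K^\times$, is a $J_b(K)$-equivariant bijection.
\end{theorem}

\begin{proof}
We follow the convergence argument of \cite{Tak}. The map is well defined and equivariant by Theorem \ref{thm:comparison}. It is injective by Proposition \ref{prop:relation}, since $\bigcap_{r>m}\Lambda_{m,r}(v)=0$.

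Take a point of the limit. The pairs $(m,m+1)$ are cofinal. For each $m$, choose $v_m\in\Vs$ with $\delta_{v_m}\in1+\p^{m+1}$ that represents the component at $(m,m+1)$. Then $g_{b,1}(v_m)\in g_{b,1}(v_0)\dot I^0$. So neither the lattice $\Lambda=g_{b,1}(v_m)\co^{2n}$ nor the integer $\ord\alpha_{v_m}$ depends on $m$. For $l\ge m$, Proposition \ref{prop:relation} gives
\[
v_l-v_m\in\Lambda_{m,m+1}(v_m)\subset\varpi^m\Lambda.
\]
Hence the $v_m$ converge to some $v\in V$. By continuity and the constancy of $\ord\alpha_{v_m}$, we have $v\in\Vs$ and $\delta_v=1$. Lattices are closed, so $v-v_m\in\Lambda_{m,m+1}(v_m)$ for every $m$. Thus $g_{b,0}(v)U$ maps to the given point.
\end{proof}

\begin{remark}
The bijection also respects the right action of the group of diagonal matrices $t=\diag(t_1,\dots,t_{2n})\in G$ with $t^{-1}w\sigma(t)=w$. The entries of such a $t$ are Frobenius conjugates of one another, so $t$ normalizes $\dot I^m$ as well as $U$. Also $t^{-1}w_r\sigma(t)=w_r$. Hence $gH\mapsto gtH$ preserves $X_H$ for these two groups. The first column of $g_{b,r}(v)t$ is $t_1v\in\Vs$, and so Proposition \ref{prop:column} shows that $t$ acts by $v\mapsto t_1v$ on both sides of Theorem \ref{thm:limit}.
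\end{remark}

\end{document}
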